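\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
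\newcommand{\Sh}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\tw}{\tilde w}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title{Global existence by transport noise for the 3D Navier--Stokes equation with Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao proved that strong transport noise on very high modes delays blow-up, up to a prescribed finite time, for the 3D Navier--Stokes vorticity equation in a channel with Navier friction. We prove that the solution is global with high probability. Moreover, high modes are not needed: every fixed noise in Zhao's two classes works if it has finite enstrophy and depends on the tangential variables. This includes purely tangential noise. At intensity $\kappa$ we allow any initial vorticity with $L^2$-norm $o((\kappa/\log\kappa)^{1/4})$. With high probability the norm grows by at most a constant factor and then decays exponentially. The exponent $1/4$ is optimal for this conclusion. For data in a fixed ball, the failure probability is stretched-exponentially small in $\kappa$. The proof combines a boundary correction in a layer of width $\kappa^{-1/2}$, a spectral gap for the covariance equation, and a Lyapunov functional for the shear flows that the noise does not mix.
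\end{abstract}

\tableofcontents

\section{Introduction}

Let $D:=\T^2\times(0,1)$, with points $z=(x,y)$. We are interested in the lifespan of solutions of the stochastic Navier--Stokes (NS) vorticity equation considered by Zhao \cite{Zha26}:
\begin{align}\label{NS}
\begin{cases}
\partial_tw-\nu\Delta w+(u\cdot\nabla)w-(w\cdot\nabla)u=\sqrt{2\kappa}\,\Pi(\dot W\circ\nabla)w,\qquad u=\curl^{-1}w,\\
(\partial_yw_3-\alpha w_3)|_{y=0}=(w_h-\alpha u_h^\perp)|_{y=0}=0,\\
(\partial_yw_3+\alpha w_3)|_{y=1}=(w_h+\alpha u_h^\perp)|_{y=1}=0,\\
w|_{t=0}=\win.
\end{cases}
\end{align}
The viscosity $\nu>0$ and the friction $\alpha>0$ are arbitrary and fixed, and $\kappa>0$ is the intensity of the Stratonovich noise. The subscript $h$ marks horizontal components, and $u_h^\perp=(-u_2,u_1)$. The velocity $u$ is the solenoidal field with $\curl u=w$, $u_3|_{\partial D}=0$ and $\int_Du_h=0$. Finally, $\Pi$ is the orthogonal projection of $L^2$ onto
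\[
H:=\Big\{w\in L^2(D)\ \Big|\ \dive w=0,\ \int_{\T^2}w_3\,\dd x=0\Big\}.
\]

\subsection{The noise structure}
For $0\ne k=(k_h,m/2)\in\Z^2\times\frac12\Z$, fix a real orthonormal basis $a_{k,1},a_{k,2}$ of the plane orthogonal to $k$, with $a_{-k,j}=a_{k,j}$, and with $a_{k,2}=e_3$ if $m=0$. As in \cite{Zha26}, set
\[
\sigma_{k,j}:=c_ke^{2\pi ik_h\cdot x}\big(a_{k,j,h}\cos m\pi y,\ ia_{k,j,3}\sin m\pi y\big),\qquad
W:=\sum_{k,j}\theta_k\sigma_{k,j}B^{k,j}_t .
\]
Here $c_k=\sqrt2$ for $m\ne0$ and $c_k=1$ for $m=0$. The complex Brownian motions $B^{k,j}$ have variance $2t$ and are independent apart from the relation $B^{-k,j}=\overline{B^{k,j}}$. For the \emph{non-degenerate} field the sum runs over all $k$. For the \emph{degenerate} field it runs over the $k$ with $m=0$. On the chosen index set, $\theta$ is real, depends only on $|k|$, and has $\ell^2$-norm one. We assume in addition that
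\begin{align}\label{theta}
\sum_k|k|^2\theta_k^2<\infty,\qquad \theta_k\ne0\ \text{ for some $k$ with $k_h\ne0$}.
\end{align}
The first condition says that $W(t)\in H^1$, and holds for all finitely supported $\theta$. The second says that $W$ depends on $x$, and is automatic for the degenerate field.

We use the real form $W=\sum_n\xi_n\beta^n$, with independent standard Brownian motions $\beta^n$. The $\xi_n$ list the fields $2\theta_k\re\sigma_{k,j}$ and $-2\theta_k\im\sigma_{k,j}$, with one $k$ from each pair $\pm k$. Put
\[
X_n:=\xi_n\cdot\nabla,\qquad L_n:=\Pi X_n\ \text{ on }H,\qquad b_n:=|k||\theta_k|,\qquad\text{so that }\sum_nb_n^2<\infty.
\]

\subsection{The main results and literature review}
Let $V$ be the space of $w\in H\cap H^1(D)$ satisfying the conditions on $w_h$ in \eqref{NS}. Let $V_0$ be the space of $\varphi\in H\cap H^1(D)$ with $\varphi_h|_{\partial D}=0$. On $H\cap H^1(D)$ define
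\[
a(w,\varphi):=\nu\langle\curl w,\curl\varphi\rangle+\kappa\sum_n\langle L_nw,L_n\varphi\rangle .
\]

\begin{definition}
A solution of \eqref{NS} consists of a stopping time $\tau\in(0,\infty]$ and an adapted process $w\in C([0,\tau);H)\cap L^2_{\rm loc}([0,\tau);V)$ such that $w(0)=\win$ and
\begin{align}\label{weak}
\dd\langle w,\varphi\rangle=\big(-a(w,\varphi)+\langle f,\curl\varphi\rangle\big)\dd t+\sqrt{2\kappa}\sum_n\langle L_nw,\varphi\rangle\dd\beta^n,\qquad\varphi\in V_0,
\end{align}
with $f=-(u\cdot\nabla)u$.
\end{definition}

This is the It\^o form of the equation in \cite[Definition 1.1]{Zha26}. Indeed, the test fields used there are dense in $V_0$, and $\langle\curl w,\curl\varphi\rangle=\langle\nabla w,\nabla\varphi\rangle+\alpha\int_{\partial D}w_3\varphi_3$ for $w\in V$, $\varphi\in V_0$. By Proposition \ref{local} below there is a unique maximal solution, which we denote by $(w,\tau)$.

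\begin{theorem}\label{MT}
Let $W$ be the non-degenerate or the degenerate field, and assume \eqref{theta}. There are $c,C,C_0,\kappa_0>0$, depending only on $\alpha,\nu,\theta$, with the following property. Let $\kappa\ge\kappa_0$ and $0<M\le c(\kappa/\log\kappa)^{1/4}$. Let $\win$ be an $\mathcal F_0$-measurable element of $H$ with $\|\win\|\le M$ almost surely. Then the event
\[
\mathcal G:=\{\tau=\infty\ \text{ and }\ \|w(t)\|<C_0M\text{ for all }t\ge0\}
\]
satisfies
\begin{align}\label{prob}
\PP(\mathcal G)\ge1-3\exp\Big(-c\min\Big\{\frac{\kappa}{M^4\log\kappa},\ \frac{\kappa^{1/4}}{\sqrt{\log\kappa}}\Big\}\Big).
\end{align}
Moreover, $\E[\I_{\mathcal G}\|w(t)\|^2]\le CM^2e^{-ct}$. If $W_3\not\equiv0$, the decay rate $c$ can be replaced by $c\sqrt\kappa$.
\end{theorem}

The range of $M$ is optimal up to the logarithm.

\begin{theorem}\label{sharp}
Assume \eqref{theta}. Let $C_0\ge1$ be arbitrary, and let $\kappa^{-1/4}M_\kappa\to\infty$ as $\kappa\to\infty$. Then there are deterministic data $\win^\kappa\in H\cap C_c^\infty(D)$ with $\|\win^\kappa\|=M_\kappa$ such that
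\[
\lim_{\kappa\to\infty}\PP\Big\{\tau=\infty,\ \sup_{t\ge0}\|w(t)\|\le C_0M_\kappa\Big\}=0 .
\]
\end{theorem}

The lifespan is also infinite in the regime of \cite{Zha26}, where $\kappa$ is fixed and the modes go to infinity. For $\gamma>0$ let $\theta^N_k$ be proportional to $|k|^{-\gamma}\I_{\{N\le|k|\le2N\}}$. Let $\mathcal X^2$ be the space of fields with two $x$-derivatives in $L^2$.

\begin{theorem}\label{high}
Let $\win\in L^\infty(\Omega;H\cap H^1\cap\mathcal X^2)$ be $\mathcal F_0$-measurable. For either field, and every $\kappa$ that is large in terms of $\alpha,\nu$ and this norm of $\win$, the lifespan $\tau^N$ corresponding to $\theta^N$ satisfies $\lim_{N\to\infty}\PP\{\tau^N=\infty\}=1$.
\end{theorem}

The closest earlier result is \cite[Theorem 1.2]{Zha26}. For data as in Theorem \ref{high}, $T<\infty$ and $\epsilon>0$, it provides $\kappa$ and a high-mode $\theta$, the latter depending on $T$ and $\epsilon$, such that $\PP\{\tau\ge T\}\ge1-\epsilon$. The case $T=\infty$ is left open in \cite[Section 1.4]{Zha26}, where the difficulty is traced to the friction: there is no pathwise enstrophy balance, and no global theory was available even for small data. Theorems \ref{MT} and \ref{high} both settle this case. Theorem \ref{MT} also removes the high-mode condition and the extra regularity of the datum.

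On the torus, Flandoli and Luo \cite{FL21} obtained global existence with high probability for noise acting on the vorticity, using the scaling limit of Galeati \cite{Gal20}. Agresti \cite{Agr26} treated noise acting on the velocity, and Ye \cite{Ye26} extended that result to critical data. These works use high modes and have no boundary. Dissipation enhancement by a fixed transport noise is known for passive scalars \cite{GY21,LTZ24,CHV25}. The principle that fast dissipation suppresses blow-up is familiar from deterministic mixing; see \cite{IXZ21}.

\subsection{The scheme of the proof}
The proof of Theorem \ref{MT} has three parts and uses no scaling limit.

First, we confine Zhao's boundary correction operator to a layer of width $\kappa^{-1/2}$, in the manner of Hopf's cut-off. Since $W$ is tangent to the walls, the commutators with the noise are no larger than the correction itself. As a result, friction produces enstrophy at a rate of at most $\sqrt\kappa$.

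Second, we show that without friction the noise dissipates everything outside its kernel in time $O(\kappa^{-1}\log\kappa)$. This comes from a spectral gap for the covariance operator. The link between dissipation and finite-dimensional invariant subspaces appears, for scalars, in \cite{CHV25}. For tangential noise we reduce the gap to a discrete Poincar\'e inequality, a tool used for scalars in \cite{LTZ24}. Otherwise we use a positive commutator in the sense of Mourre \cite{Mou81}, obtained from a condition of Furstenberg type \cite{Fur63} on the cosphere bundle. Related pseudodifferential arguments for random diffeomorphisms are in \cite{BFP24,DD25}.

Third, the kernel consists of shear flows. When $W_3\not\equiv0$ these evolve at rate $\sqrt\kappa$, so that friction is not a small perturbation for them. We construct a Lyapunov functional for these modes, valid for every $\alpha$.

\subsection{Further comments}
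We do not know whether the logarithm in the range of $M$ is needed. Theorem \ref{sharp} exhibits growth of the norm and does not assert blow-up. The no-slip condition and coefficients violating \eqref{theta} are not treated. Theorem \ref{high} relies on the scaling limit of \cite{Zha26}, whereas Theorems \ref{MT} and \ref{sharp} use only standard elliptic facts from that paper.

\subsection*{Organization of the paper}
Section \ref{sec2} contains the boundary correction and the local theory. Section \ref{sec3} treats enhanced dissipation. Theorem \ref{MT} is proved in Section \ref{sec4}, and Theorems \ref{sharp} and \ref{high} in Section \ref{sec5}. The commutator estimates are proved in Appendix \ref{app}.

\subsection*{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and add the subscript $\HS$ for their Hilbert--Schmidt analogues. The quadratic variation of $\MM$ is $[\MM]$. A \emph{shear flow} is a field $(b(y),0)$ with $b$ taking values in $\R^2$. Outside Section \ref{sec5}, the constants $c,C$ and those in $\lesssim$, $\sim$ depend only on $\alpha,\nu,\theta$. We use repeatedly that a horizontal translation rotates each pair $(\re\sigma_{k,j},\im\sigma_{k,j})$. Consequently $a$, and similar quadratic sums over $n$, are invariant under horizontal translations.

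\section{Boundary correction in a thin layer}\label{sec2}

Extend $w_h$ oddly and $w_3$ evenly to the torus $\hat D:=\T^2\times(\R/2\Z)$. Then $H$ becomes the space of solenoidal mean-zero fields of this parity, and $V_0=H\cap H^1(\hat D)$, with norm $\|\nabla\varphi\|=\|\curl\varphi\|$. The projection $\Pi$ becomes the Fourier multiplier $I-l\otimes l/|l|^2$, set to zero at $l=0$, and $\curl^{-1}=\curl(-\Delta)^{-1}$. We also use the following elliptic facts \cite[Proposition A.1, Corollaries A.2 and A.5]{Zha26}. The operator $\Pi$ is bounded on $H^1(D)$, and it preserves tangential traces because it subtracts the gradient of a function that is constant on each wall. Also, $\|u\|_{H^{j+1}(D)}\lesssim\|w\|_{H^j(D)}$ for $j=0,1$.

The fields $\xi_n$ are smooth on $\hat D$, and $X_n$ preserves the parity. With the domain $\Dom L_n:=\{w\in H\mid X_nw\in L^2(\hat D)\}$, the operator $L_n$ is skew-adjoint; see Appendix \ref{app}. This domain contains $H\cap H^1(D)$, since $\xi_{n,3}$ vanishes on the walls.

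Fix a smooth function $\chi_0$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For small $\delta>0$ put
\[
\chi(y):=\chi_0\Big(\frac y\delta\Big)-\chi_0\Big(\frac{1-y}\delta\Big),\qquad \BB w:=\alpha\Pi(\chi u_h^\perp,0),\qquad J:=I-\BB .
\]
Let $\BB_n^{(0)}:=\BB$ and $\BB_n^{(j+1)}:=[L_n,\BB_n^{(j)}]$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{comm}
The operators $\BB$ and $\BB_n^{(1)}$ preserve $\Dom L_n$. For $w\in H$ and $j=0,1,2$,
\[
\|\BB_n^{(j)}w\|\lesssim b_n^j\delta^{1/2}\|w\|,\qquad\|\BB_n^{(j)}w\|_{V_0^*}\lesssim b_n^j\delta^{3/2}\|w\| .
\]
Moreover, $\|\BB w\|_{H^1(D)}\lesssim\delta^{-1/2}\|w\|$, and $\|\BB^*\varphi\|_{V_0}\lesssim\delta\|\varphi\|_{V_0}$ for $\varphi\in V_0$.
\end{lemma}

For small $\delta$, it follows that $J$ is an isomorphism of $H$ mapping $V$ onto $V_0$, and that $J^*$ is an isomorphism of $V_0$. Put $\tw:=Jw$. Since $JL_n=L_nJ+\BB_n^{(1)}$, we have
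\[
\langle L_nw,L_nJ^*\varphi\rangle=\langle L_n\tw,L_n\varphi\rangle+2\langle\BB^{(1)}_nw,L_n\varphi\rangle+\langle\BB_n^{(2)}w,\varphi\rangle .
\]
Let $A:V_0\to V_0^*$ be the operator of the form $a$. Testing with $J^*\varphi$, we see that \eqref{weak} is equivalent to the following equation in $V_0^*$:
\begin{align}\label{FS}
\dd\tw=\Big(-A\tw+F+\sqrt{2\kappa}\sum_nL_ng_n\Big)\dd t+\sum_n\big(\sqrt{2\kappa}L_n\tw+g_n\big)\dd\beta^n .
\end{align}
Here $g_n=\sqrt{2\kappa}\,\BB_n^{(1)}w$ and
\[
\langle F,\varphi\rangle=\langle f,\curl J^*\varphi\rangle-\nu\langle\curl\BB w,\curl\varphi\rangle+\nu\langle\curl w,\curl\BB^*\varphi\rangle-\kappa\sum_n\langle\BB_n^{(2)}w,\varphi\rangle .
\]
By Lemma \ref{comm},
\begin{align}\label{Fg}
\begin{gathered}
\|F\|_{V_0^*}\lesssim\|f\|+(\delta^{-1/2}+\kappa\delta^{3/2})\|w\|+\delta\|\nabla\tw\|,\\
\sum_n\|g_n\|^2\lesssim\kappa\delta\|w\|^2,\qquad\sum_n\langle g_n,\tw\rangle^2\lesssim\kappa\delta^3\|w\|^2\|\nabla\tw\|^2 .
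\end{gathered}
\end{align}
For any solution of \eqref{FS}, with arbitrary $F$ and $g$, the terms containing $L_n$ cancel in the It\^o formula:
\begin{align}\label{Ito}
\dd\|\tw\|^2+2\nu\|\nabla\tw\|^2\dd t=\Big(2\langle F,\tw\rangle+\sum_n\|g_n\|^2\Big)\dd t+2\sum_n\langle g_n,\tw\rangle\dd\beta^n .
\end{align}

\begin{prop}\label{local}
For every $\kappa>0$ and every $\mathcal F_0$-measurable $\win\in H$, equation \eqref{NS} has a unique maximal solution. Almost surely on $\{\tau<\infty\}$,
\[
\sup_{t<\tau}\|w(t)\|^2+\int_0^\tau\|w\|_{H^1}^2\dd t=\infty .
\]
\end{prop}

\begin{proof}
By \cite[Theorem 3.3]{AV24}, these conclusions hold for an equation in the triple $V_0\subset H\subset V_0^*$ under two conditions. The linear drift $V_0\to V_0^*$ and the linear noise $V_0\to\ell^2(H)$ must form a bounded coercive pair. The nonlinearity must be locally Lipschitz in the critical sense, which holds if it is given by a bounded bilinear map on $[H,V_0]_{1/2}$ with values in $V_0^*$.

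We apply this to \eqref{FS} with a small fixed $\delta$. The first condition follows from \eqref{Fg} and the cancellation in \eqref{Ito}. For the second, note that $\langle f,\curl\varphi\rangle=\langle u\times w,\curl\varphi\rangle$ for $\varphi\in V_0$, and that $\|u'\times w\|\lesssim\|w'\|\|w\|_{L^3}$. By interpolation, $J^{-1}$ maps $[H,V_0]_{1/2}$ into $L^3$.
\end{proof}

In Sections \ref{sec3} and \ref{sec4}, $\kappa$ is large and
\[
\mu:=\sqrt\kappa,\qquad\delta:=1/\mu .
\]

\section{Enhanced dissipation for the linear equation}\label{sec3}

We distinguish two cases.
\begin{itemize}
\item In the \emph{tangential case}, $W_3\equiv0$. We let $K\subset H$ be the space of all shear flows, and set $H_*:=K^\perp$.
\item In the \emph{transversal case}, $\theta_k\neq0$ for some $k=(k_h,m/2)$ with $k_h\ne0$ and $m\ne0$. Let $d$ be the greatest common divisor of all such $m$. We let $K$ be the finite-dimensional space of shear flows that are constant on each cell $j/d<y<(j+1)/d$, and set $H_*:=H$.
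\end{itemize}
Let $P$ be the orthogonal projection onto $K$, and $P^\perp:=I-P$. In the transversal case every $\xi_{n,3}$ vanishes for $y\in d^{-1}\Z$. Hence in both cases $L_nP=0$ and $PL_n=0$.

\subsection{A spectral gap for covariance operators}
If $Q$ is symmetric with range in $\Dom L_n$, we understand $[L_n,Q]$ as $L_nQ+(L_nQ)^*$.

\begin{prop}\label{gap}
Let $Q$ be a symmetric Hilbert--Schmidt operator on $H_*$ that commutes with horizontal translations. Assume that each $L_nQ$ is everywhere defined and Hilbert--Schmidt. Then
\[
\|Q\|_{\HS}^2\lesssim\sum_n\|[L_n,Q]\|_{\HS}^2+\|PQ\|_{\HS}^2 .
\]
\end{prop}

\begin{proof}
We complexify $H$ and write $H_l$ for the subspace of horizontal frequency $l\in\Z^2$. Step I treats the tangential case, and Steps II--IV the transversal case.

\step{I} Fix $k^0\in\Z^2\setminus\{0\}$ with $\theta_{(k^0,0)}\ne0$. Call $(l,k)$ an \emph{edge} from $l$ to $l+k$ if $l\ne0$, $k\in\{\pm k^0,\pm(k^0)^\perp\}$ and $k\cdot l\ge0$. Write $Q=\bigoplus_{l\ne0}Q_l$ and $q_l:=\|Q_l\|_{\HS}$.

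On $H_l$, the operator $\Pi(\sigma_{(k,0),1}\cdot\nabla)$ equals $\pm2\pi i|k|^{-1}(k^\perp\cdot l)\Theta$, where $\Theta:=\Pi e^{2\pi ik\cdot x}:H_l\to H_{l+k}$. At vertical frequency $l_3$, the map $\Theta$ projects the plane orthogonal to $(l,l_3)$ onto the plane orthogonal to $(l+k,l_3)$. Its singular values are $1$ and the cosine of the angle between these two vectors. On an edge this cosine is at least $s:=(1+|k^0|)^{-1}$. Thus $\Theta=U\Sigma$ with $U$ unitary and $\Sigma\ge s$.

Put $Q':=U^*Q_{l+k}U$, $E:=Q_l-Q'$ and $Y:=\Sigma Q_l-Q'\Sigma$. Then $Y+Y^*=\Sigma E+E\Sigma$. Pairing with $E$ gives $\|Y\|_{\HS}\ge s\|E\|_{\HS}$, as in \cite{BDK91}. So $\|\Theta Q_l-Q_{l+k}\Theta\|_{\HS}\ge s|q_l-q_{l+k}|$, and
\begin{align}\label{edges}
\mathcal E(q):=\sum_{\text{edges}}(k^\perp\cdot l)^2(q_l-q_{l+k})^2\lesssim\sum_n\|[L_n,Q]\|_{\HS}^2 .
\end{align}

Give each edge the flux $\phi(l,k):=\min\{k\cdot(l+k),2|k^\perp\cdot l|\}$. Fix $l\ne0$ and one of the two axes $\pm k$, and put $p=|k\cdot l|$, $r=|k^\perp\cdot l|$. The net flux out of $l$ along this axis is at least
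\[
\min\{p+|k|^2,2r\}-\min\{p,2r\}\ge0 .
\]
On one of the axes $p\le r$, and there this quantity is at least $1$. For finitely supported $q\ge0$, summation by parts therefore gives
\[
\sum_lq_l^2\le\sum_{\text{edges}}\phi(l,k)(q_l^2-q_{l+k}^2)\lesssim\mathcal E(q)^{1/2}\Big(\sum_lq_l^2\Big)^{1/2}.
\]
Apply this to $(q-\epsilon)_+$, let $\epsilon\to0$, and use \eqref{edges}. This proves the tangential case.

\step{II} A vector field $\xi$ on $\hat D$ lifts to $Y_\xi:=\xi\cdot\nabla_z-\nabla_z(\xi\cdot\eta)\cdot\nabla_\eta$. The lift acts on functions of $(z,\eta)$ that are homogeneous of degree $0$ in $\eta$, that is, on functions on $\hat D\times S^2$. We claim that no probability measure $\mathfrak m$ on $\hat D\times S^2$ is invariant under all the $Y_{\xi_n}$.

Fix $k=(k_h,m/2)$ with $\theta_k\ne0$, $k_h\ne0$ and $m\ne0$. Let $l\in\{k_h,k_h^\perp\}$ and $\vartheta=2\pi l\cdot x+\vartheta_0$ with $\vartheta_0\in\{0,\pi/2\}$. The span of the $\xi_n$ contains
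\[
\xi'=h\,(l^\perp,0),\quad h:=\cos m\pi y\cos\vartheta,\qquad
\xi''=\Big(-\frac m2\,l\cos m\pi y\sin\vartheta,\ |l|^2\sin m\pi y\cos\vartheta\Big).
\]
Along the flow of $Y_{\xi'}$, both $\nabla h$ and $l^\perp\cdot\eta_h$ are constant, and $\eta(t)=\eta-t(l^\perp\cdot\eta_h)\nabla h$. Hence $|l^\perp\cdot\eta_h|/|\eta|\to0$ on the invariant set $\{\nabla h\ne0\}$. By invariance and dominated convergence, $l^\perp\cdot\eta_h=0$ holds $\mathfrak m$-almost everywhere on this set. The sets for the two values of $\vartheta_0$ cover $\hat D$. Using both values of $l$, we get $\eta_h=0$ on the support of $\mathfrak m$.

The support is invariant under $Y_{\xi''}$, so $\nabla_x\xi''_3=0$ on it. This forces $\sin m\pi y=0$, and therefore $Y_{\xi''}h=m\pi|l|^2\sin^2\vartheta$ on the support. Summing over $\vartheta_0$ contradicts $\int Y_{\xi''}h\,\dd\mathfrak m=0$. The claim is proved.

It follows that there are finitely many smooth real functions $p_n$ on $\hat D\times S^2$ with
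\begin{align}\label{escape}
\sum_nY_{\xi_n}p_n\ge2 .
\end{align}
Otherwise the space of all such sums would miss the open cone of positive continuous functions. The Hahn--Banach theorem would then give a probability measure annihilating this space, and such a measure is invariant.

\step{III} Let $O_n$ be a scalar pseudodifferential operator of order $0$ on $\hat D$ with principal symbol $p_n$. Then $[X_n,O_n]$ has order $0$ and principal symbol $Y_{\xi_n}p_n$, and $[O_n,\Pi]$ is compact. Let $\mathsf P$ be the orthogonal projection of $L^2(\hat D)$ onto $H$. It is the product of $\Pi$ and the parity projection, and the latter commutes with $X_n$ and $\Pi$. For $T_n:=\mathsf PO_n\mathsf P$ we obtain
\[
[L_n,T_n]=\mathsf P\big([X_n,O_n]+[X_n,\Pi]O_n+O_n[X_n,\Pi]\big)\mathsf P .
\]
The last two terms are compact, because $\Pi[X_n,\Pi]\Pi=0$. By \eqref{escape} and G\aa rding's inequality, $\re\sum_n[L_n,T_n]\ge I-\mathcal K$ on $H$ for some compact self-adjoint $\mathcal K$.

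The number $\langle T_nQ,Q\rangle_{\HS}$ does not change when $T_n$ and $Q$ are both conjugated by $e^{tL_n}$. Differentiating at $t=0$ gives
\[
|\langle[L_n,T_n]Q,Q\rangle_{\HS}|\le2\|T_n\|\,\|Q\|_{\HS}\|[L_n,Q]\|_{\HS}.
\]
Consequently
\begin{align}\label{mourre}
\|Q\|_{\HS}^2\le C\|Q\|_{\HS}\Big(\sum_n\|[L_n,Q]\|_{\HS}^2\Big)^{1/2}+\tr(\mathcal KQ^2).
\end{align}

Suppose the proposition fails. Take $Q_j$ with $\|Q_j\|_{\HS}=1$ for which the right-hand side in the proposition tends to $0$. A subsequence of $Q_j^2$ converges weakly-$*$ in the trace class to some $\varrho\ge0$. By \eqref{mourre}, $\tr(\mathcal K\varrho)\ge1$, so $\varrho\neq0$. Also $P\varrho=0$, and $\varrho$ commutes with horizontal translations. It commutes with each $e^{tL_n}$, since $\|e^{tL_n}Q_je^{-tL_n}-Q_j\|_{\HS}\le|t|\,\|[L_n,Q_j]\|_{\HS}$. An eigenspace $E\ne\{0\}$ of $\varrho$ with positive eigenvalue is thus finite-dimensional, orthogonal to $K$, and invariant under horizontal translations and all the $L_n$.

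\step{IV} We reach a contradiction by showing that $E\subset K$. We have $E=\bigoplus_l(E\cap H_l)$. Take $0\ne v\in E\cap H_l$ with $|l|$ maximal, and suppose that $l\ne0$. Among $\pm k_h,\pm k_h^\perp$ there are $k^+$ and $k^-$ with $k^\pm\cdot l\ge0$ and $\pm k^\pm\cdot l^\perp>0$. Transport $v$ by the horizontal mode $\cos(m\pi y)e^{2\pi ik^\pm\cdot x}((k^\pm)^\perp,0)$ and apply $\Pi$. The result lies in $E\cap H_{l+k^\pm}=\{0\}$. Hence $\cos(m\pi y)e^{2\pi ik^\pm\cdot x}v$ is a gradient. So $v_h$ is parallel to both $l+k^+$ and $l+k^-$, which are linearly independent. Thus $v_h=0$. A gradient with non-zero horizontal frequency and zero horizontal part vanishes, so $v=0$, which is absurd.

Therefore $E$ consists of shear flows $v=(b(y),0)$. Let $k$ be any wave number with $\theta_k\ne0$, $k_h\neq0$ and $m\ne0$. By the same reasoning, $e^{2\pi ik_h\cdot x}\sin(m\pi y)(b',0)$ is the gradient of a function that is odd in $y$. Its third component is zero, so this function vanishes. Hence $\sin(m\pi y)b'=0$ as a distribution, for all such $m$. Thus $b'$ is supported in $d^{-1}\Z$, and $v\in K$.
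\end{proof}

\subsection{The shear flows}
Let $\Sh$ be the space of shear flows in $H^1(D)$, and $\Sh_0:=\Sh\cap V_0$. Define
\[
\Gamma w:=\Big((1-y)\int_D(1-y')w_h(z')\dd z'+y\int_Dy'w_h(z')\dd z',\ 0\Big),\qquad G:=I+\alpha\Gamma .
\]
The operator $G$ is symmetric on $H$, and $G\ge I$. If $w_==(b,0)$ denotes the horizontal average of $w$, then the average of $u_h^\perp$ is the mean-zero primitive of $b$. Its values at $0$ and $1$ are $-\int_0^1(1-y)b\,\dd y$ and $\int_0^1yb\,\dd y$. The boundary conditions therefore give
\begin{align}\label{Gw}
Gw_=\in\Sh_0\qquad\text{for }w\in V .
\end{align}

\begin{lemma}\label{shear}
In the transversal case there is a linear map $\Phi:K\to\Sh_0$ such that, for $e\in K$ and $w\in V$,
\begin{gather}
P\Phi e=e,\qquad a(\Phi e,\Phi e)\sim\mu\|e\|^2,\qquad\|\Phi e-e\|^2\lesssim\delta\|e\|^2,\label{Phi1}\\
a(w,\Phi e)=a(\Phi PGw,\Phi e).\label{Phi2}
\end{gather}
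\end{lemma}

\begin{proof}
\textbf{Step I.} Let $\Phi e$ minimize $a(\phi,\phi)$ over $\phi\in\Sh_0$ with $P\phi=e$. Then $\Phi e$ is $a$-orthogonal to $\Sh_0\cap K^\perp$. A competitor is a bounded multiple of $\min\{1,\dist(y,d^{-1}\Z)/\delta\}\,e$. Since $|\xi_{n,3}|\lesssim b_n\dist(y,d^{-1}\Z)$, its energy is $\lesssim(\delta^{-1}+\kappa\delta)\|e\|^2\sim\mu\|e\|^2$.

Let $\phi=\Phi e$ and $v=\phi-e\in K^\perp$. Proposition \ref{gap} with $Q=v\otimes v$ gives
\[
\|v\|^2\lesssim\sum_n\|L_n\phi\|^2\le\kappa^{-1}a(\phi,\phi)\lesssim\delta\|e\|^2 .
\]
The field $\phi$ is continuous and vanishes at $y=0$. So the value of $e$ on the first cell and all the jumps of $e$ are at most $2\|v\|_{L^\infty}$. As $v$ has mean zero on each cell,
\[
\|e\|^2\lesssim\|v\|_{L^\infty}^2\lesssim\|v\|\|\partial_y\phi\|\lesssim\mu^{-1}a(\phi,\phi).
\]
This proves \eqref{Phi1}.

\step{II} We claim that for every affine $\ell\in\Sh$ there is $\ell^*\in\ell+\Sh_0$ that is $a$-orthogonal to $\Sh_0$ and satisfies $P\ell^*=P\ell$. Split $\Sh_0=\Sh'\oplus\Sh''$, where $\Sh'$ is generated by the modes $\sin r\pi y$ with $r\in2d\Z$ and $\Sh''$ by the remaining sine modes. Then $\Sh'\subset K^\perp$.

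The sets $\ell+\Sh'$ and $\Sh''$ are $a$-orthogonal. For the viscous part of $a$ this is the orthogonality of cosines. For the other part, note that $L_n\psi=\Pi(\xi_{n,3}\partial_y\psi)$ for $\psi\in\Sh$, and that $d$ divides $m$ whenever $\xi_{n,3}\not\equiv0$. So $L_n\psi$ contains only modes $e^{ir\pi y}$ with $r\in m+2d\Z$ if $\psi\in\ell+\Sh'$, and none of these modes if $\psi\in\Sh''$. The minimizer $\ell^*$ of $a$ on $\ell+\Sh'$ therefore has the required properties.

Now take $\ell=-\alpha\Gamma w$. By \eqref{Gw}, $w_=-\ell^*-\Phi PGw\in\Sh_0\cap K^\perp$. This field is $a$-orthogonal to $\Phi e$. So is $\ell^*$, and so is $w-w_=$ by translation invariance. This proves \eqref{Phi2}.
\end{proof}

\subsection{A time-integrated dissipation estimate}

\begin{prop}\label{mix}
There is $t_\kappa\sim\kappa^{-1}\log\kappa$ with the following property. Let $\tw$ be an $H_*$-valued solution of \eqref{FS} up to a stopping time $\sigma$, with arbitrary progressively measurable $F$ and $g$. Put $h:=\mu\|\tw\|^2+\|F\|_{V_0^*}^2+\sum_n\|g_n\|^2$. Then
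\[
\E\int_0^\sigma\|P^\perp\tw\|^2\dd t\lesssim t_\kappa\,\E\Big(\|\tw(0)\|^2+\int_0^\sigma h\,\dd t\Big).
\]
\end{prop}

\begin{proof}
\textbf{Step I.} For deterministic $v_0\in H_*$, let $v$ solve the damped equation
\[
\dd v=-(A+\kappa P)v\,\dd t+\sqrt{2\kappa}\sum_nL_nv\,\dd\beta^n,\qquad v(0)=v_0 .
\]
It stays in $H_*$. By \eqref{Ito}, $\|v\|$ is non-increasing and $2\nu\int_0^\infty\|\nabla v\|^2\dd t\le\|v_0\|^2$.

Let $\mathbb V$ be the space of symmetric operators on $H_*$ that are Hilbert--Schmidt as maps into $V_0$. The covariance $\mathcal C:=\E[v\otimes v]$ belongs to $L^2(0,\infty;\mathbb V)$, because $\|\mathcal C\|_{\mathbb V}\le\|v_0\|\,\E\|\nabla v\|$. For $Q\in\mathbb V$ of finite rank, the It\^o formula for $\langle Qv,v\rangle$ gives
\[
\frac{\dd}{\dd t}\langle\mathcal C,Q\rangle_{\HS}=-2\nu\langle\nabla\mathcal C,\nabla Q\rangle_{\HS}-2\kappa\langle P\mathcal C,PQ\rangle_{\HS}-\kappa\sum_n\langle[L_n,\mathcal C],[L_n,Q]\rangle_{\HS}.
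\]
The form on the right is bounded on $\mathbb V$, so the identity extends to all $Q\in\mathbb V$. The form is also invariant under conjugation by horizontal translations. Hence the average $\bar{\mathcal C}$ of $\mathcal C$ over these conjugations solves the same equation. Its energy identity and Proposition \ref{gap} give $\|\bar{\mathcal C}(t)\|_{\HS}\le e^{-c_*\kappa t}\|v_0\|^2$ for some $c_*>0$.

Let $E_\kappa$ be the projection onto frequencies of size at most $\kappa$. Its rank is $O(\kappa^3)$, so
\[
\E\|E_\kappa v(t)\|^2=\tr(E_\kappa\bar{\mathcal C}(t))\lesssim\kappa^{3/2}e^{-c_*\kappa t}\|v_0\|^2,\qquad
\int_0^\infty\|(I-E_\kappa)v\|^2\dd t\lesssim\kappa^{-2}\|v_0\|^2 .
\]
Set $t_\kappa:=4\log\kappa/(c_*\kappa)$. Averaging over $[t_\kappa/2,t_\kappa]$ yields
\begin{align}\label{damped}
\E\|v(t_\kappa)\|^2\lesssim\kappa^{-1/2}\|v_0\|^2 .
\end{align}

\step{II} Let $U_tv_0$ denote the solution of \eqref{FS} with $F=g=0$. We claim that
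\begin{align}\label{free}
\E\|P^\perp U_{t_\kappa}v_0\|^2\le\tfrac14\|P^\perp v_0\|^2+C\mu t_\kappa\|v_0\|^2,\qquad v_0\in H_* .
\end{align}
In the tangential case $P=0$ on $H_*$, and this follows from \eqref{damped}. Consider the transversal case, and let $e\in K$, $t\le t_\kappa$. Since $\E U_te=\exp(-tA)e$, the spectral theorem and \eqref{Phi1} give
\begin{align}\label{Ue}
\E\|U_te-e\|^2+\E\big(\|e\|^2-\|U_te\|^2\big)&=2\langle(I-\exp(-tA))e,e\rangle\notag\\
&\le4\|e-\Phi e\|^2+4t\,a(\Phi e,\Phi e)\lesssim\mu t_\kappa\|e\|^2 .
\end{align}
Both terms on the left are non-negative.

Now let $v_0\in K^\perp$. By \eqref{Ito}, the bilinear form $\langle\cdot,\cdot\rangle-\langle U_t\cdot,U_t\cdot\rangle$ is almost surely non-negative on the span of $v_0$ and $e$. The Cauchy--Schwarz inequality for this form gives
\[
\langle U_tv_0,U_te\rangle^2\le\|v_0\|^2\big(\|e\|^2-\|U_te\|^2\big).
\]
Using \eqref{Ue} and summing over a basis of $K$, we get $\E\|PU_tv_0\|^2\lesssim\mu t_\kappa\|v_0\|^2$. The difference $U_tv_0-v(t)$ solves the damped equation with forcing $\kappa PU_tv_0$ and zero datum. Hence
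\[
\E\|U_{t_\kappa}v_0-v(t_\kappa)\|^2\le\kappa\int_0^{t_\kappa}\E\|PU_tv_0\|^2\dd t\lesssim\kappa^{-1/2}(\log\kappa)^2\|v_0\|^2 .
\]
For general $v_0$, apply this and \eqref{damped} to $P^\perp v_0$, and \eqref{Ue} to $Pv_0$. This gives \eqref{free} for large $\kappa$.

\step{III} Put $\psi(t):=\E[\I_{t<\sigma}\|P^\perp\tw(t)\|^2]$ and $\bar h(t):=\E[\I_{t<\sigma}h(t)]$. By \eqref{Ito}, $\sup_t\psi(t)\lesssim\E\|\tw(0)\|^2+\int_0^\infty\bar h\,\dd t$, and we may assume this is finite. On $\{s<\sigma\}$, compare $\tw$ with the unforced solution that starts from $\tw(s)$ at time $s$. Use \eqref{Ito} for the difference, and \eqref{free} conditionally on $\mathcal F_s$ for the unforced solution. We obtain
\[
\psi(s+t_\kappa)\le\tfrac12\psi(s)+Ct_\kappa\bar h(s)+C\int_s^{s+t_\kappa}\bar h\,\dd t .
\]
Integrate over $s\in[0,S]$, add $\int_0^{t_\kappa}\psi\,\dd t$, absorb the first term on the right, and let $S\to\infty$.
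\end{proof}

\section{Proof of Theorem \ref{MT}}\label{sec4}

Let $w_*$ be the orthogonal projection of $w$ onto $H_*$. In the tangential case, $P$ is the horizontal average and commutes with $J$. In that case $w_*$ solves \eqref{weak} with $f$ replaced by $f-\int_{\T^2}f\,\dd x$. So in both cases Section \ref{sec2} applies to $w_*$, and $Jw_*\in H_*$. We now write
\[
\tw:=Jw_*,\qquad\DD:=\|w\|_{H^1(D)}^2+\mu\|w_*\|^2 .
\]
By Lemma \ref{comm}, $\|\nabla\tw\|^2+\mu\|\tw\|^2\sim\|w_*\|_{H^1}^2+\mu\|w_*\|^2$.

\step{I} We construct a quadratic functional $\VV\sim\|w\|^2$ and a continuous local martingale $\MM$, with $\MM_0=0$, such that
\begin{align}\label{Lyap}
\begin{split}
\dd\VV+c\DD\,\dd t&\le C\big(\mu\|P^\perp w\|^2+\|f\|^2\big)\dd t+\dd\MM,\\
\dd[\MM]&\le C\|w\|^2\big(\mu^{-1}\DD+\mu\|P^\perp w\|^2\big)\dd t .
\end{split}
\end{align}
First, \eqref{Fg} and \eqref{Ito} give
\begin{align}\label{fast}
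\dd\|\tw\|^2+\nu\|\nabla\tw\|^2\dd t\le C\big(\mu\|w_*\|^2+\|f\|^2\big)\dd t+\dd\MM',\qquad\dd[\MM']\lesssim\mu^{-1}\|w\|^2\DD\,\dd t .
\end{align}

In the tangential case put $Z:=\langle Gw_=,w_=\rangle$. The equation for $w_=$ contains no noise, and by \eqref{Gw} it can be tested with $Gw_=$. Since $w_=-Gw_=$ is affine,
\begin{align}\label{heat}
\frac{\dd Z}{\dd t}=-2\nu\|\partial_yGw_=\|^2+2\langle f,\curl Gw_=\rangle\le-c\|w_=\|_{H^1}^2+C\|f\|^2 .
\end{align}
Here $w_*=P^\perp w$, so \eqref{Lyap} holds with $\VV:=\|\tw\|^2+Z$.

In the transversal case put
\[
w_K:=\Phi^*w\in K,\qquad Z:=\langle Gw_K,w_K\rangle,\qquad e:=PGw_K .
\]
By \eqref{Phi1}, $\Phi^*$ is uniformly bounded and is the identity on $K$. Thus $\|w-w_K\|\lesssim\|P^\perp w\|$. Also $\|e\|\sim\|w_K\|$. For $e'\in K$,
\[
\kappa\sum_n\langle L_nw,\Phi e'\rangle^2=\kappa\sum_n\langle P^\perp w,L_n\Phi e'\rangle^2\lesssim\mu\|P^\perp w\|^2\|e'\|^2 .
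\]
Test \eqref{weak} with the fields $\Phi e'$ and apply the It\^o formula in $K$. This gives
\[
\dd Z\le\big(-2a(w,\Phi e)+2\langle f,\curl\Phi e\rangle+C\mu\|P^\perp w\|^2\big)\dd t+\dd\MM'',
\]
with $\dd[\MM'']\lesssim\mu\|w\|^2\|P^\perp w\|^2\dd t$. By \eqref{Phi2},
\[
a(w,\Phi e)=a(\Phi e,\Phi e)+a(\Phi PG(w-w_K),\Phi e).
\]
Young's inequality and \eqref{Phi1} now yield
\[
\dd Z+c\mu\|w\|^2\dd t\le C\big(\mu\|P^\perp w\|^2+\|f\|^2\big)\dd t+\dd\MM''.
\]
Adding a large fixed multiple $C_1$ of this to \eqref{fast}, we obtain \eqref{Lyap} with $\VV:=\|\tw\|^2+C_1Z$.

\step{II} Split $u=u_=+u_{\ne}$ into its horizontal average and the remainder. Since $u_=$ is a shear flow, $-f=(u_{\ne}\cdot\nabla)u+(u_=\cdot\nabla)u_{\ne}$. Since $K$ consists of shear flows, $\|u_{\ne}\|_{H^1}\lesssim\|P^\perp w\|$. Agmon's inequality for $u_{\ne}$ and the bound $\|u_=\|_{L^\infty}\lesssim\|w\|$ give
\begin{align}\label{nonlin}
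\|f\|^2\lesssim\|w\|^2\|P^\perp w\|\|w\|_{H^1}.
\end{align}
Let $R:=C_0M$. We fix $C_0>1$ so large that $\|w(t)\|=R$ implies $\VV(t)-\VV(0)\ge c_1R^2$, with a constant $c_1>0$. Define
\[
\sigma:=\tau\wedge\inf\{t<\tau\mid\|w(t)\|\ge R\},\qquad\lambda:=\mu+R^4,\qquad I_t:=\int_0^{t\wedge\sigma}\|P^\perp w\|^2\dd s .
\]
Before $\sigma$ we have $\|f\|^2\le\epsilon\DD+C_\epsilon R^4\|P^\perp w\|^2$ for every $\epsilon>0$. So \eqref{Lyap} becomes
\begin{align}\label{Lyap2}
\dd\VV+c\DD\,\dd t\le C\lambda\,\dd I+\dd\MM .
\end{align}
Next, $\|P^\perp w\|^2\lesssim\|P^\perp\tw\|^2+\kappa^{-1}\DD$ by Lemma \ref{comm}. The function $h$ in Proposition \ref{mix} satisfies $h\lesssim\DD+\|f\|^2$ by \eqref{Fg}. Let $\sigma_j\uparrow\sigma$ be a localizing sequence of bounded stopping times. Proposition \ref{mix} and \eqref{Lyap2} give
\[
\E I_{\sigma_j}\lesssim t_\kappa\E\Big(\|\win\|^2+\int_0^{\sigma_j}\DD\,\dd t+R^4I_{\sigma_j}\Big)\lesssim t_\kappa\E\|\win\|^2+\lambda t_\kappa\,\E I_{\sigma_j}.
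\]
The hypotheses on $\kappa$ and $M$ make $\lambda t_\kappa$ small, so the last term can be absorbed. The same argument can be started at any time $s$, on any $\mathcal F_s$-measurable subset of $\{s<\sigma\}$. Using \eqref{Lyap2} once more and Fatou's lemma, we get for $t\ge s$
\begin{align}\label{key}
\E\Big[\I_{t<\sigma}\|w(t)\|^2+\int_s^\sigma\DD\,\dd r+\frac{I_\infty-I_s}{t_\kappa}\ \Big|\ \mathcal F_s\Big]\le C_2\|w(s)\|^2\quad\text{on }\{s<\sigma\}.
\end{align}
In particular, $\int_0^\sigma\|w\|_{H^1}^2\dd t<\infty$ almost surely. By Proposition \ref{local}, $\mathcal G=\{\sigma=\infty\}$ and $\mathcal G^c=\{\sigma<\tau\}$ up to null sets.

Let $\psi(t):=\E[\I_{t<\sigma}\|w(t)\|^2]$. By \eqref{key}, $\psi(t)\le C_2\psi(s)$ for $t\ge s$, and $\int_s^\infty\psi\,\dd t\le C_2\psi(s)$. Hence $(t-s)\psi(t)\le C_2^2\psi(s)$, and iteration gives the exponential decay. In the transversal case $\DD\ge\mu\|w\|^2$, which multiplies the rate by $\mu$.

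\step{III} It remains to prove \eqref{prob}. Put $b:=C_2t_\kappa R^2$. By \eqref{key}, $\E[I_\infty-I_s|\mathcal F_s]\le b$ for all $s$. We follow Khasminskii's argument. The identity $(I_\infty-I_s)^j=j\int_s^\infty(I_\infty-I_t)^{j-1}\dd I_t$ and induction give $\E[(I_\infty-I_s)^j|\mathcal F_s]\le j!\,b^j$. Therefore
\begin{align}\label{Khas}
\E\exp\big(I_\infty/(2b)\big)\le2 .
\end{align}
Let
\[
\rho:=c_2\min\{(R^4t_\kappa)^{-1},(\mu t_\kappa)^{-1/2}\},\qquad p:=\rho/R^2,\qquad\mathcal N:=p\MM-\tfrac12p^2[\MM].
\]
By \eqref{Lyap2} and the second line of \eqref{Lyap}, up to time $\sigma$,
\[
p\big(\VV(t)-\VV(0)\big)\le\mathcal N_t+Cp(\lambda+\rho\mu)I_t-p\Big(c-\frac{C\rho}\mu\Big)\int_0^t\DD\,\dd s .
\]
We have $\rho\lesssim\sqrt\mu$, $\rho\lambda t_\kappa\le2c_2$ and $\rho^2\mu t_\kappa\le c_2^2$. For small $c_2$ and large $\kappa$, the right-hand side is therefore at most $\mathcal N_t+I_\infty/(2b)$. On $\mathcal G^c$ the left-hand side is at least $c_1\rho$ at time $\sigma$. Since $\exp\mathcal N$ is a positive local martingale, the maximal inequality and \eqref{Khas} give
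\[
\PP(\mathcal G^c)\le\PP\Big\{\sup_{t<\sigma}\mathcal N_t\ge\frac{c_1\rho}2\Big\}+\PP\Big\{\frac{I_\infty}{2b}\ge\frac{c_1\rho}2\Big\}\le3e^{-c_1\rho/2}.
\]
This is \eqref{prob}.\qed

\section{Proofs of Theorems \ref{sharp} and \ref{high}}\label{sec5}

\subsection{Optimality of the exponent}
\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{Step I.} We find $S>0$ and a solenoidal $0\neq U_0\in C_c^\infty(\R^3)$ with the following property: no solution $U\in L^\infty(0,S;H^1(\R^3))$ of the deterministic NS equation with datum $U_0$ satisfies $\|\nabla U(S)\|\le C_0\|\nabla U_0\|$.

Take $v_*=\nabla^\perp\psi_*$ with $\psi_*\in C_c^\infty(\R^2)$ radial, and $\vartheta_*\in\Delta C_c^\infty(\R^2)$. Choose them so that $(\psi_*'/r)'\,\partial_\phi\vartheta_*\not\equiv0$ in polar coordinates $(r,\phi)$. Take also $0\ne\eta\in C_c^\infty(\R)$ and $B>0$. The field $v:=Be^{\nu t\Delta}v_*$ satisfies $(v\cdot\nabla)v=-\nabla p$ with a rapidly decaying radial $p$. Let $\vartheta(t,x,s)$ solve
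\[
\partial_t\vartheta+\eta(s)v\cdot\nabla_x\vartheta=\nu\Delta_x\vartheta,\qquad\vartheta|_{t=0}=B\eta(s)\vartheta_* .
\]
As $B\to\infty$, $B^{-1}\vartheta(t/B)$ converges in $L^2(\R^3)$ to $\eta(s)\vartheta_*(r,\phi-t\eta(s)\psi_*'/r)$. The $x$-gradient of this limit grows linearly in $t$. By lower semicontinuity, we can fix $B$ and $S$ such that
\begin{align}\label{growth}
\|\nabla_x\vartheta(S)\|_{L^2(\R^3)}>C_0\|\nabla_x(\eta v,\vartheta)(0)\|_{L^2(\R^3)} .
\end{align}
Define
\[
U^\epsilon(t,x,y):=\big(\eta v-\epsilon\nabla_x\Delta_x^{-1}\partial_s\vartheta,\ \vartheta\big)\big|_{s=\epsilon y}.
\]
Since $\vartheta$ is a Schwartz function of $x$ with mean zero, $U^\epsilon$ belongs to every $H^j(\R^3)$. It is solenoidal and has compact support at $t=0$. Its Lipschitz norm on $[0,S]$ is bounded uniformly in $\epsilon\le1$. With the pressure $\eta(\epsilon y)^2p$, it solves the NS equation up to an error that is $O(\epsilon^{1/2})$ in $L^2$.

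By the energy estimate for the difference, any solution $U\in L^\infty(0,S;H^1)$ with datum $U^\epsilon(0)$ satisfies $\|U(S)-U^\epsilon(S)\|=O(\epsilon^{1/2})$. Thus $U_3(S,x,s/\epsilon)\to\vartheta(S,x,s)$ in $L^2(\R^3)$, and $\liminf\epsilon^{1/2}\|\nabla U(S)\|$ is at least the left-hand side of \eqref{growth}. On the other hand, $C_0\epsilon^{1/2}\|\nabla U^\epsilon(0)\|$ tends to the right-hand side. So $U_0:=U^\epsilon(0)$ has the required property for small $\epsilon$.

\step{II} Let $z_0=(0,0,\frac12)$ and
\[
\win^\kappa(z):=\Lambda^2(\curl U_0)(\Lambda(z-z_0)),\qquad\text{where }\Lambda^{1/2}\|\nabla U_0\|=M_\kappa .
\]
Then $\|\win^\kappa\|=M_\kappa$ for large $\kappa$, and $\kappa\Lambda^{-2}\to0$. We observe the solution from the moving point $\zeta_t$ defined by
\[
\dd\zeta_t=-\sqrt{2\kappa}\sum_n\xi_n(\zeta_t)\circ\dd\beta^n,\qquad\zeta_0=z_0 .
\]
By \eqref{theta}, the It\^o coefficients of this equation are bounded and Lipschitz. With probability tending to one, $|\zeta_t-z_0|<1/4$ for all $t\le S\Lambda^{-2}$.

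For a solenoidal $\varphi\in C_c^\infty(\R^3)$, put $\varphi_\zeta(z):=\Lambda\varphi(\Lambda(z-\zeta))$. Let $\mathsf T_n:=X_n+\xi_n(\zeta)\cdot\nabla_\zeta$. By the product rule, the terms of $\dd\langle w,\varphi_{\zeta_t}\rangle$ that contain $\kappa$ are
\begin{align}\label{error}
\kappa\sum_n\langle w,(\Pi\mathsf T_n)^2\varphi_\zeta\rangle\dd t-\sqrt{2\kappa}\sum_n\langle w,\mathsf T_n\varphi_\zeta\rangle\dd\beta^n,\qquad\zeta=\zeta_t .
\end{align}
Writing $[\xi]:=\xi(z)-\xi(\zeta)$, we have
\begin{gather*}
\mathsf T_n\varphi_\zeta=[\xi_n]\cdot\nabla\varphi_\zeta,\qquad
\mathsf T_n^2\varphi_\zeta=[X_n\xi_n]\cdot\nabla\varphi_\zeta+([\xi_n]\otimes[\xi_n]):\nabla^2\varphi_\zeta,\\
(\Pi\mathsf T_n)^2\varphi_\zeta=\Pi\mathsf T_n^2\varphi_\zeta+\Pi[X_n,\Pi]\mathsf T_n\varphi_\zeta .
\end{gather*}
Together with \eqref{mult}, this gives $\|(\Pi\mathsf T_n)^j\varphi_\zeta\|\le C_\varphi b_n^j\Lambda^{-1/2}$ for $j=1,2$. Stop when $\|w\|$ reaches $2C_0M_\kappa=O(\Lambda^{1/2})$ or $|\zeta_t-z_0|$ reaches $1/4$. On $[0,S\Lambda^{-2}]$, both the drift and the quadratic variation of \eqref{error} are then $O(\kappa\Lambda^{-2})$. So the integral of \eqref{error} tends to zero in probability, uniformly in time.

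\step{III} Suppose that the probability in the theorem stays bounded away from zero along a sequence $\kappa\to\infty$. By a diagonal argument we can pick sample points at which $\sup_t\|w\|\le C_0M_\kappa$, at which $\zeta_t$ stays within $1/4$ of $z_0$ up to time $S\Lambda^{-2}$, and along which the integrals of \eqref{error} tend to zero for a countable dense family of $\varphi$. Consider
\[
U^\kappa(t,z):=\Lambda^{-1}u(\Lambda^{-2}t,\zeta_{\Lambda^{-2}t}+\Lambda^{-1}z),\qquad t\le S,\quad|z|<\Lambda/4 .
\]
These fields are bounded in $L^6$ and satisfy $\|\nabla U^\kappa(t)\|\le C_0\|\nabla U_0\|$. For every $\varphi$, uniformly in $t\le S$,
\[
\langle U^\kappa(t)-U_0,\curl\varphi\rangle=\int_0^t\big(\nu\langle U^\kappa,\Delta\curl\varphi\rangle+\langle U^\kappa\otimes U^\kappa,\nabla\curl\varphi\rangle\big)\dd s+o(1).
\]
By the Arzel\`a--Ascoli theorem, the left-hand sides converge along a subsequence for all $t$ and $\varphi$. These pairings determine a solenoidal field in $L^6(\R^3)$. By Rellich's theorem, therefore, $U^\kappa(t)\to U(t)$ in $L^2_{\rm loc}$ for every $t$. The limit satisfies the same bounds, and the same identity without the error.

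Let $\mathrm P$ be the Leray projection on $\R^3$. The solenoidal field $U(t)-U_0-\int_0^t(\nu\Delta U-\mathrm P(U\cdot\nabla)U)\dd s$ belongs to $L^6+H^{-1}$ and annihilates every $\curl\varphi$. It is thus harmonic, hence zero. So $U$ solves the NS equation and is bounded in $H^{-1}$. Since $\|\nabla U(t)\|\le C_0\|\nabla U_0\|$ for all $t\le S$, it is bounded in $H^1$. This contradicts Step I.
\end{proof}

\subsection{The high-mode regime}
Here $\kappa$ is fixed as in Theorem \ref{high}. Constants may depend on $\kappa$ but not on $N$. We use the following results of \cite{Zha26}.
\begin{enumerate}
\item[(a)] (Proposition 2.1.) For each $S<\infty$, the solutions of the linear equation \eqref{weak} with given $f$ satisfy, uniformly in $\theta$,
\[
\E\sup_{t\le S}\|w\|^2+\E\int_0^S\|w\|_{H^1}^2\dd t\le C_S\,\E\Big(\|w(0)\|^2+\int_0^S\|f\|^2\dd t\Big).
\]
\item[(b)] (Propositions 2.2, 3.4 and 3.5.) There is a semigroup $e^{t\mathfrak L}$ on $H$ such that, for $f=0$, $\theta=\theta^N$ and a datum $v\in H\cap H^1$, we have $w(t)\to e^{t\mathfrak L}v$ in $L^2(\Omega;H)$ as $N\to\infty$. Convergence in probability is stated there with a cut-off nonlinearity. The linear case follows on letting the cut-off radius tend to zero, and Proposition 2.2 gives uniform integrability.
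\item[(c)] (Propositions 4.3 and 4.7.) $\|e^{t\mathfrak L}\|_{H\to H}\to0$ as $t\to\infty$. For the degenerate field the cited result covers the non-zero horizontal modes. On shear flows $\mathfrak L=\nu\partial_y^2$, and \eqref{heat} applies.
\item[(d)] (Propositions 3.4, 3.5, 4.5, 4.9 and Section 5.) There is a process $\bar w$ with $\E\int_0^\infty\|\bar w\|^2\dd t<\infty$ such that, for every $t$, the solutions $w^N$ of \eqref{NS} satisfy $\PP\{\tau^N>t\}\to1$ and $w^N(t)\to\bar w(t)$ in $H$ in probability.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{high}]
\textbf{Step I.} We show that (a) holds with $S=\infty$ for all large $N$. First let $f=0$, and let $w(0)$ be deterministic with norm one. By (a), there is $s\in(0,1)$ with $\E\|w(s)\|_{H^1}^2\le C_1$. Fix $\epsilon>0$, and use (c) to choose $S$ with $\|e^{S\mathfrak L}\|\le\epsilon$. By compactness there is a finite-rank orthogonal projection $E$ on $H$, with range in $V_0$, such that
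\[
C_S\|(I-E)v\|^2\le\epsilon^2\|v\|_{H^1}^2,\qquad v\in H\cap H^1 .
\]
The choices of $S$ and $E$ do not depend on the datum or on $N$. From time $s$ on, evolve $Ew(s)$ and $(I-E)w(s)$ separately. Apply (b) to a basis of the range of $E$ for the first part, and (a) for the second. For large $N$ this gives $\E\|w(s+S)\|^2\le9C_1\epsilon^2$, uniformly in the datum. One more use of (a) gives $\E\|w(S+1)\|^2\le9C_1^2\epsilon^2$, which is at most $1/4$ for small $\epsilon$.

For general data and $f$, let $t_j:=j(S+1)$. By linearity, independence of the increments and (a),
\[
\|w(t_{j+1})\|_{L^2(\Omega;H)}\le\tfrac12\|w(t_j)\|_{L^2(\Omega;H)}+C\|f\|_{L^2(\Omega\times(t_j,t_{j+1});L^2)} .
\]
Sum the squares over $j$ and use (a) on each interval. We obtain
\begin{align}\label{infinite}
\E\sup_{t\ge0}\|w\|^2+\E\int_0^\infty\|w\|_{H^1}^2\dd t\le C\,\E\Big(\|w(0)\|^2+\int_0^\infty\|f\|^2\dd t\Big).
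\end{align}

\step{II} Let $w$ solve \eqref{NS}, and stop it when $\|w\|$ reaches a small number $r>0$. Before that time, $\|f\|^2\le Cr^2\|w\|_{H^1}^2$ by \eqref{nonlin}. After localization, the forcing in \eqref{infinite} can be absorbed, with $r$ independent of $N$. Chebyshev's inequality and Proposition \ref{local} give
\[
\PP\{\tau<\infty\}\le Cr^{-2}\,\E\|w(0)\|^2 .
\]
Given $\epsilon>0$, choose $t$ with $\E\|\bar w(t)\|^2\le\epsilon^3$. By (d), the event $\{\tau^N>t,\ \|w^N(t)\|\le2\epsilon\}$ has probability at least $1-\epsilon-o(1)$. Restarting the equation at time $t$ on this event, we find
\[
\limsup_{N\to\infty}\PP\{\tau^N<\infty\}\le\epsilon+4Cr^{-2}\epsilon^2 .
\]
Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Commutator estimates}\label{app}

We prove Lemma \ref{comm}. Fix $n$, let $k$ be the wave number of $\xi_n$, and write $X=X_n$ and $\ad T=[X,T]$. On $L^2(\hat D)$, the operator $X$ with its maximal domain is skew-adjoint, and trigonometric polynomials form a core. Let $\mathsf Rw:=(u_h^\perp,0)$, a Fourier multiplier of order $-1$. Extending $\chi$ oddly, we have $\BB=\alpha\Pi\chi\mathsf R\Pi$.

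\step{I} We claim that, on $\hat D$ and for $j=0,1,2$,
\begin{align}\label{mult}
\|\ad^j\Pi\|_{L^2\to L^2}+\|\ad^j\Pi\|_{H^1\to H^1}+\|\ad^j\mathsf R\|_{L^2\to H^1}\lesssim b_n^j .
\end{align}
The field $\xi_n$ is $\theta_k$ times a sum of at most four waves $\mathsf a\,e^{2\pi ip\cdot z}$ with $|p|=|k|$, $\mathsf a\cdot p=0$ and $|\mathsf a|\lesssim1$. Let $m_0$ be the symbol of $\Pi$ or $\mathsf R$. It is homogeneous of degree $-s$, with $s=0$ or $s=1$. Commuting first with a wave $(\mathsf a,p)$ and then with a wave $(\mathsf a',p')$ produces frequency shifts with the weights
\begin{align*}
m_1(l)&=2\pi i(\mathsf a\cdot l)\big(m_0(l)-m_0(l+p)\big),\\
m_2(l)&=2\pi i\big((\mathsf a'\cdot(l+p))m_1(l)-(\mathsf a'\cdot l)m_1(l+p')\big).
\end{align*}
For $|l|\ge4|k|$, the mean value theorem gives $|m_j(l)|\lesssim|k|^j|l|^{-s}$.

For $|l|<4|k|$ and $j=1,2$, all frequencies involved are $O(|k|)$, and we estimate each product in the commutator separately. If $s=0$, the first derivative acts at frequency $l$, so $|m_j(l)|\lesssim|l||k|^{j-1}$. If $s=1$, then $\mathsf R$ is adjacent to one derivative. Both $X\mathsf R$ and $\mathsf RX=\mathsf R\dive(\xi_n\otimes\cdot)$ have norm $O(|\theta_k|)$ on $L^2$, so $|m_j(l)|\lesssim|k|^{j-1}$. These bounds give \eqref{mult}.

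In particular, $\Pi$, $\mathsf R$ and their first commutators preserve $\Dom X$. The operator $\Pi X\Pi+(I-\Pi)X(I-\Pi)$ is a bounded skew-symmetric perturbation of $X$, and it commutes with $\Pi$ and with the parity projection. Its restriction $L_n$ to $H$ is therefore skew-adjoint.

\step{II} Let $\Sigma_\delta:=\{\dist(y,\Z)<\delta\}$. Since $\xi_{n,3}$ and $X\xi_{n,3}$ vanish on the walls,
\[
|\xi_{n,3}|\lesssim b_n\dist(y,\Z),\qquad|X\xi_{n,3}|\lesssim b_n^2\dist(y,\Z).
\]
So the jumps of $\chi$ at the walls do not contribute to $X\chi=\xi_{n,3}\chi'$ or to $X^2\chi=(X\xi_{n,3})\chi'+\xi_{n,3}^2\chi''$. It follows that $|X^j\chi|\lesssim b_n^j\I_{\Sigma_\delta}$ for $j\le2$. We also have
\begin{align}\label{layer}
\|v\|_{L^2(\Sigma_\delta)}\lesssim\delta^{1/2}\|v\|_{H^1},\qquad\|v\|_{L^2(\Sigma_\delta)}\lesssim\delta\|\nabla v\|\quad\text{if }v|_{\partial D}=0 .
\end{align}

If $T=\Pi T\Pi$, then $[L_n,T]=\Pi(\ad T)\Pi$ on $H$. By the Leibniz rule, $\BB_n^{(j)}$ is a sum of boundedly many terms
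\[
\alpha\,\mathsf D_1\,(X^{j_2}\chi)\,(\ad^{j_3}\mathsf R)\,\mathsf D_4 .
\]
Here $\mathsf D_1$ and $\mathsf D_4$ are products of operators $\ad^r\Pi$, of total orders $j_1$ and $j_4$, and $j_1+j_2+j_3+j_4=j$. For $j\le1$ every factor preserves $\Dom X$, which proves the assertion about domains.

The operator $\ad^{j_3}\mathsf R$ takes values in horizontal fields. By \eqref{mult} and \eqref{layer}, such a term, applied to $w$ and paired with $\varphi$, is bounded by
\[
Cb_n^{j-j_1}\delta^{1/2}\|w\|\,\|(\mathsf D_1^*\varphi)_h\|_{L^2(\Sigma_\delta)} .
\]
The last factor is $\lesssim b_n^{j_1}\|\varphi\|$. If $\varphi\in V_0$, then $(\mathsf D_1^*\varphi)_h$ is odd and belongs to $H^1(\hat D)$, so it vanishes on the walls. The last factor is then $\lesssim b_n^{j_1}\delta\|\nabla\varphi\|$. This proves both bounds on $\BB_n^{(j)}$.

Finally, \eqref{layer} gives $\|\BB w\|_{H^1(D)}\lesssim\|\chi u_h\|_{H^1(D)}\lesssim\delta^{-1/2}\|w\|$ and $\|\BB^*\varphi\|_{V_0}\lesssim\|\chi\varphi_h\|\lesssim\delta\|\nabla\varphi\|$.\qed

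\end{document}
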